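\documentclass[11pt, notitlepage, letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts, amsmath, amssymb, amsthm, hyperref}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{defn}{Definition}
\newtheorem{lemma}{Lemma}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Flist}{\cF_{\mathrm{list}}}
\newcommand{\Ftree}{\cF_{\mathrm{tree}}}

\title{Secretary Problems: Samples Cannot Replace Random Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a single choice, for matroids, for combinatorial auctions, and for packing with large budgets, one sample from each distribution lets an algorithm facing an adversarial order do about as well as a secretary algorithm facing a random order. We show that no general principle lies behind these results. We construct a downward-closed constraint on $n$ elements whose secretary problem has a constant-competitive algorithm, but on which, in one fixed order, every online algorithm loses a factor of $\Omega((\log n/\log\log n)^2)$, even if it knows all the distributions. This is within a factor of $O(\log\log n)$ of the worst loss that any constraint can have. For values with $J$ distinct nonzero levels, where $J$ ranges from $1$ up to order $\log n/\log\log n$, our bound is $\Omega(J\log n/\log\log n)$, which is best possible for every such $J$. A second constraint has a $(1+o(1))$-competitive secretary algorithm and still forces a loss of $\Omega(\log n/\log\log n)$. It follows that secretary algorithms cannot in general be turned into single sample prophet inequalities or be made order-oblivious, and that random order contention resolution does not imply online contention resolution.
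\end{abstract}

\section{Introduction}

An algorithm that must make irrevocable choices among unknown values needs some help. In a secretary problem the help comes from the order: the values are arbitrary, but they are shuffled. In a single sample problem it comes from data: the order is arbitrary, but the algorithm has seen one earlier draw from the distribution of each value.

When only one value may be chosen, the order affects only the constant. Nuti and Vondr\'ak \cite{NV} proved that with one sample the maximum can be selected with probability $\frac14$ in adversarial order, and no more, while in random order the probability exceeds $\frac12$. Li \cite{Li} has since shown that their upper bound of $\simeq 0.5024$ is exact for comparison-based algorithms in random order. For the expected value objective, one sample achieves the optimal ratio of $2$ in adversarial order \cite{RWW}.

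The same pattern has been found for much richer constraints. Azar, Kleinberg and Weinberg \cite{AKW} showed that every \emph{order-oblivious} secretary algorithm yields a single sample prophet inequality, and that many known algorithms are of this kind. For general matroids, constant guarantees in the two models arrived together \cite{Singla}, and the optimal ratios are $e$ and $2$ \cite{RankOne}. For matroids there is also a reduction in the opposite direction, from secretary algorithms to single sample algorithms as a subroutine \cite{FLT, ABHM}. Single sample algorithms for XOS combinatorial auctions use secretary-style arguments or simulate a random order on the sample \cite{DKLRS, CD}. Faw, Singla and Wang \cite{FSW} recently carried near-optimal random order guarantees for large-budget allocation over to the single sample setting.

Is this a general phenomenon? To make the question precise, let $\cF$ be a downward-closed family of \emph{feasible} subsets of a ground set of $n$ elements, known to the algorithm. Elements arrive one at a time with nonnegative values, each must be accepted or rejected on arrival, and the accepted set must be feasible. We compare two problems:
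\begin{itemize}
\item \emph{The secretary problem for $\cF$:} The values are arbitrary and unknown, and the order is uniformly random. An algorithm is $\alpha$-competitive if, for all values, it collects in expectation at least $1/\alpha$ of the largest value of a feasible set.
\item \emph{The adversarial order problem for $\cF$:} The values are independent random variables, and the order is fixed in advance by an adversary. The benchmark is the expected largest value of a feasible set. The algorithm is given one sample of each variable, or several samples, or the distributions themselves.
\end{itemize}
We ask whether a constant-competitive algorithm for the first problem implies one for the second.

The closest earlier work concerns the worst case over all $\cF$, whose study began in \cite{BIK, Rubinstein}. By results of Rubinstein and Singla \cite{RS} and Zhang \cite{Zhang}, the worst secretary ratio is $\Theta(\log n)$, and the worst adversarial order ratio with known distributions is $\Theta(\log^2 n/\log\log n)$. For values in $\{0,1\}$ the latter is $\Theta(\log n/\log\log n)$ \cite{Zhang}. So the two ratios of one constraint can differ by a factor of order $\log n/\log\log n$. These results do not say what happens to constraints whose secretary problem is easy, and to our knowledge our question has remained open.

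\subsection{Our contributions}

We show that the answer is no, and that a constant-competitive secretary algorithm implies almost nothing about the adversarial order problem.

\begin{theorem}\label{thm:main}
For all sufficiently large $n$ and every integer $1\le J\le \frac{\log n}{26\log\log n}$, there is a downward-closed constraint on $n$ elements with the following properties.

Its secretary problem has an $800$-competitive algorithm.

There are a fixed order and independent values, taking only $J$ distinct nonzero levels in all, on which every online algorithm loses a factor of $\Omega(J\log n/\log\log n)$, even if it knows the order and the distributions. For the largest $J$, this factor is $\Omega((\log n/\log\log n)^2)$.
\end{theorem}

The bound is best possible for every such $J$. Indeed, on any constraint one can keep only the most profitable level and run Zhang's algorithm for $\{0,1\}$ values, which loses $O(J\log n/\log\log n)$. The case $J=1$ says that a constraint with a constant secretary ratio can be as hard as any other for $\{0,1\}$ values. For unrestricted values, Theorem~\ref{thm:main} is within a factor of $O(\log\log n)$ of the universal upper bound. We leave it open whether this last factor can be removed.

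One might still hope to transfer secretary algorithms that are nearly optimal. This is also impossible.

\begin{theorem}\label{thm:near}
For all sufficiently large $n$, there is a downward-closed constraint on $n$ elements whose secretary problem has a $(1+o(1))$-competitive algorithm that uses only comparisons, but on which, for some fixed order and some known distributions, every online algorithm loses a factor of $\Omega(\log n/\log\log n)$.
\end{theorem}

These theorems separate several models that have so far behaved alike.

\begin{corollary}\label{cor}
On the constraint of Theorem~\ref{thm:main} with the largest $J$, every adversarial order algorithm with any number of samples, and every order-oblivious secretary algorithm, loses a factor of $\Omega((\log n/\log\log n)^2)$. The constraint of Theorem~\ref{thm:near} has a $(1-o(1))$-selectable random order contention resolution scheme, while every scheme for adversarial order is $O(\log\log n/\log n)$-selectable.
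\end{corollary}

Our constraints have two ingredients. The first is a stack of $J$ \emph{layers}. Heavy layers consist of few \emph{cells}, and light layers of many. A feasible set is built in $J$ rounds, and whatever a heavy layer does in a round closes a tiny pseudorandom fraction of the lighter cells for all remaining rounds. In random order the layers advance through the rounds together and lose almost nothing. If the light layers arrive first, however, then using a light layer up to round $t$ commits the heavier layers to their actions before round $t$, at a time when their values are unknown. The layers must therefore take turns, which costs a factor of order $J$. This already proves Theorem~\ref{thm:near}.

The second ingredient is a constraint inside each cell, built from a random tree code. In random order an algorithm can walk down the tree as time passes, while in a suitable fixed order it cannot. This costs another factor of $\log n/\log\log n$.

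The idea of making light elements reveal heavy decisions, and then presenting the light elements first, is due to Rubinstein and Singla \cite{RS} and was refined by Zhang \cite{Zhang}. We also use standard tools: tree codes \cite{Schulman}, dispersers \cite{Sipser}, pairwise independent hashing, and sample thresholds as in multiple-choice secretary algorithms \cite{Kleinberg}. The new difficulty is that the secretary algorithm must succeed for \emph{every} assignment of values, including assignments designed with knowledge of the code. We handle this by showing that any assignment can make only a small part of the tree unusually valuable. That part can be learned from the first half of the input, and the rest can be matched by walking. The same lemma drives the adversarial order bound.

The constraints come from the probabilistic method. We make no claim about running time, and we have not optimized the constant $800$.

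\subsection{Organization}
Section~\ref{sec:constraints} defines the two constraints. Section~\ref{sec:random} gives their secretary algorithms. Section~\ref{sec:adversarial} proves the adversarial order bounds and completes the proofs of the results above.

\section{The constraints}\label{sec:constraints}

Logarithms are to base $2$. Throughout, $\ell$ is a sufficiently large power of two, $J$ is an integer with $1\le J\le \ell/\log\ell$, and
$$q=2^\ell,\qquad h=4\log\ell,\qquad M=2^h=\ell^4,\qquad N=Mh.$$
We will use two standard consequences of the Chernoff and Chebyshev inequalities.

\paragraph{Fact 1.} A sum of independent indicators with mean at most $t/6$ is at least $t$ with probability at most $2^{-t}$.

\paragraph{Fact 2.} A sum of pairwise independent indicators with mean $\mu\ge 8$ is at least $\mu/2$ with probability at least $\frac12$.

\paragraph{Cells.} A \emph{cell} is a copy of the set $X=[M]\times\Fq$. We call $\{i\}\times\Fq$ its $i^\text{th}$ \emph{column}, and we identify $\{1,\ldots,q\}$ with $\Fq$ by a fixed bijection. Note that $|X|<2^{2\ell}$. We define two kinds of subsets of $X$. The first kind is simple: a \emph{list} is any subset with at most $N$ elements.

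For the second kind, a \emph{message} is a tuple $(a,b,x_1,\ldots,x_M)$ with $a,b\in\Fq$, $x_i\in\{1,\ldots,q\}$, and
$$\sum_{i=1}^M\log x_i\le N.$$
Since $\sum_{x\ge1}x^{-2}<2$, the number $\Delta$ of messages satisfies
$$\Delta\le q^2\sum_{x_1,\ldots,x_M\ge1}\left(\frac{2^N}{x_1\cdots x_M}\right)^2\le 2^{2\ell+2N+M}\le 2^{3N}.$$
Consider the rooted tree of depth $\ell$ in which every internal node has one outgoing edge for each message. Each internal node $v$ carries \emph{shifts} $c_1(v),\ldots,c_M(v)\in\Fq$, to be chosen below. The edge that leaves $v$ with message $(a,b,x_1,\ldots,x_M)$ has $M$ \emph{entries}, one in each column:
$$\big(i,\ c_i(v)+ax_i+b\big),\qquad i\in[M].$$
A \emph{path set} is the set of all entries on a path from the root to a leaf. It has at most $\ell M$ elements.

In other words, at each node we may spend $N$ bits on buying choices in the columns, and the elements on offer depend on all our earlier messages.

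\paragraph{Marking the tree.} Fix an ordering of $X$. If an element is the $\rho^\text{th}$ of its column in this ordering, its \emph{rarity} is $\log(q/\rho)$. A \emph{segment} is a downward path in the tree with $g\ge1$ edges. It is \emph{heavy} if the rarities of its $gM$ entries, counted with multiplicity, add up to more than $20gN$.

At the start only the root is marked. A segment is \emph{available} if its top node is an unmarked child of a marked node. A \emph{marking step} takes an available heavy segment and marks the upper endpoint of each of its edges. The marked nodes always form a subtree containing the root, and leaves are never marked.

\begin{lemma}\label{lem:mark}
The shifts can be chosen so that, for every ordering of $X$, every sequence of marking steps has length less than $R=|X|^2$. In particular, at most $R\ell\le 2^{5\ell}$ nodes are ever marked.
\end{lemma}

\begin{proof}
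Choose all shifts independently and uniformly, and fix an ordering. Consider a sequence of $R$ segments, each of which is available once the earlier ones have been marked. This condition does not involve the shifts. No two edges of these segments have the same upper endpoint, so all their entries are independent and uniform in their columns. A uniform element of a column satisfies
$$\E\big[2^{\text{rarity}/2}\big]=\frac1q\sum_{\rho=1}^q\sqrt{q/\rho}\le2.$$
By Markov's inequality, a segment with $g$ edges is heavy with probability at most $2^{gM-10gN}\le2^{-9gN}$, and these events are independent across the sequence.

Given the earlier segments, there are at most $R\ell\cdot\Delta\cdot\Delta^g\le 2^{7gN}$ choices for the next segment with $g$ edges. The probability that some sequence of $R$ marking steps exists is therefore at most
$$\Big(\sum_{g\ge1}2^{-2gN}\Big)^R\le 2^{-R}.$$
There are $|X|!<2^R$ orderings, so a union bound finishes the proof.
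\end{proof}

We fix such shifts, and use them in every cell.

\paragraph{Layers.} Let $\cB$ be either the family of all lists, or the family of all lists and path sets. We call its members \emph{blocks}. In both cases every block has at most $\ell M$ elements, and
$$|\cB|\le\Delta^\ell+(|X|+1)^N\le 2^{\ell^6}.$$
The ground set consists of $J$ layers, where layer $j$ is a disjoint union of $n_j=\ell^{11j}$ cells. It has at most $2^{13\ell}$ elements. We say that layer $j'$ is \emph{heavier} than layer $j$ if $j'<j$.

A \emph{move} of a layer assigns a block to each of its cells. Every move $\mu$ comes with a function $\varphi_\mu$ from the cells of the lighter layers to $[\ell^3]$. Given a set $U$ of cells in layer $j$, we say that a move $\mu$ of a heavier layer is \emph{special for $U$} if $\varphi_\mu(U)\ne[\ell^3]$.

\begin{lemma}\label{lem:disperse}
The functions $\varphi_\mu$ can be chosen so that, for every $j$ and every set $U$ of $n_j/\ell$ cells in layer $j$, at most $n_j$ moves are special for $U$.
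\end{lemma}

\begin{proof}
We treat each $j\ge2$ separately, choosing all values on the cells of layer $j$ independently and uniformly. For a fixed $U$, each move is special with probability at most $\ell^3e^{-n_j/\ell^4}$, independently of the other moves. The heavier layers have at most $J|\cB|^{n_{j-1}}\le \ell\, 2^{n_j/\ell^5}$ moves in all. The product of these two numbers is at most $\frac14$, so the probability that $n_j$ moves are special is at most $4^{-n_j}$. There are at most $2^{n_j}$ sets $U$.
\end{proof}

\begin{defn}
A \emph{configuration} consists of a \emph{seed} $y\in[\ell^3]$ and a move $\mu_{j,s}$ for every layer $j\in[J]$ and every \emph{round} $s\in[J]$. A cell $c$ of layer $j$ is \emph{open in round $s$} if
$$\varphi_{\mu_{j',s'}}(c)\ne y\qquad\text{for all } j'<j \text{ and all } s'<s.$$
A set is \emph{feasible} if there is a configuration such that, in each cell, the set is covered by the blocks assigned to that cell in the rounds in which it is open.
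\end{defn}

The feasible sets form a downward-closed family. We call it $\Flist$ if the blocks are the lists, and $\Ftree$ if they are the lists and the path sets.

\section{The random order variant}\label{sec:random}

In this section we prove the positive parts of Theorems~\ref{thm:main} and~\ref{thm:near}. We fix arbitrary values $w$, write $w(S)$ for the total value of a set $S$, and break ties by a fixed rule. The algorithm draws independent uniform times in $[0,1]$ and gives them to the arriving elements in increasing order. We may therefore assume that the elements have independent uniform arrival times.

For a given cell, let $V$ be the largest value of a union of $J$ blocks. The optimum is at most the sum of $V$ over the cells. We first show that it suffices to compete with $V$ in one cell.

A \emph{strategy} is an online procedure for a single cell that chooses blocks $B_1,\ldots,B_J$ and \emph{selects} some elements as they arrive. Each element is selected for a particular round $s$, and must belong to $B_s$. The strategy has deadlines $u_1\le\cdots\le u_J$, which do not depend on the input. The block $B_s$ must be fixed by time $u_s$, and for $s\geq 2$ elements may be selected for round $s$ only after time $u_{s-1}$.

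\begin{lemma}\label{lem:transfer}
Suppose that we run the same strategy in every cell. There is an online algorithm that accepts a feasible set and that, conditional on these runs, accepts each selected element with probability at least $1-1/\ell$.
\end{lemma}

\begin{proof}
Choose the seed $y$ uniformly, independently of the runs. The blocks chosen for round $s$ in layer $j$ form the move $\mu_{j,s}$. When an element is selected for round $s$, all moves of earlier rounds are already fixed, so we can tell whether its cell is open in round $s$. We accept the element if it is. The accepted set is feasible by definition. Given the moves, at most $J^2\le\ell^2$ of the $\ell^3$ seeds ever close a given cell.
\end{proof}

For the rest of this section we work in one cell. Let $\kappa$ be the total value of its $JN$ most valuable elements.

\paragraph{The list strategy.} Put $\epsilon=1/\ell$ and $K=JN$. Observe the elements that arrive before time $\epsilon$, and take the one of rank $\epsilon(1-2\epsilon)K$ among them as a threshold. (If there is none, select nothing.) Divide $[\epsilon,1]$ into $J$ equal intervals. In the $s^\text{th}$ interval, select the elements that beat the threshold, up to a maximum of $N$, and let $B_s$ be the list of these elements.

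\begin{lemma}\label{lem:list}
The list strategy selects value at least $(1-o(1))\kappa$ in expectation.
\end{lemma}

\begin{proof}
By the Chernoff bound, with probability $1-e^{-\Omega(\epsilon^3K)}$ the threshold is among the top $(1-\epsilon)K$ elements of the cell but not among the top $(1-3\epsilon)K$. With probability $1-Je^{-\Omega(\epsilon^2N)}$, each interval contains at most $N$ of the top $(1-\epsilon)K$ elements. Both probabilities are $1-o(1)$, because $N\ge\ell^4$. When both events occur, we select each of the top $(1-3\epsilon)K$ elements that arrives after time $\epsilon$. So each of these elements is selected with probability $1-o(1)$, and their total value is at least $(1-3\epsilon)\kappa$.
\end{proof}

For $\Flist$ we have $V=\kappa$. Lemmas~\ref{lem:transfer} and~\ref{lem:list} thus give a $(1+o(1))$-competitive algorithm for $\Flist$ that uses only comparisons.

For $\Ftree$ we need two more strategies. Both begin by observing the set $P$ of elements that arrive before time $\frac12$. Let $w_i(\rho)$ be the $\rho^\text{th}$ largest value in column $i$. A \emph{plan} consists of a set $I\subseteq[M]$ and an integer $\rho_i\in[\ell^4,q]$ for each $i\in I$, such that
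$$\sum_{i\in I}\big(h+\log(q/\rho_i)\big)\le N.$$
Let $\beta$ be the maximum of $\sum_{i\in I}w_i(\rho_i)$ over all plans.

\paragraph{The walking strategy.} Let $\hat w_i(\rho)$ be the $\lceil\rho/4\rceil^\text{th}$ largest value among the elements of $P$ in column $i$, or $0$ if there are too few. Choose a plan that maximizes $\sum_{i\in I}\hat w_i(\rho_i)$. Divide $[\frac12,1]$ into $J$ equal rounds, and each round into $\ell$ equal steps. In each round we walk from the root to a leaf, one edge per step.

At the start of a step we are at some node $v$, and we draw fresh uniform $a,b\in\Fq$. During the step, for each $i\in I$, we select the first element of column $i$ that has value at least $\hat w_i(\rho_i)$ and has the form
$$\big(i,\ c_i(v)+ax+b\big)\qquad\text{for some } x\le m_i:=\lfloor \ell^4q/\rho_i\rfloor.$$
We let $x_i$ be this $x$, and we put $x_i=1$ in every column where nothing is selected. Note that $m_i\le q$ and $\log m_i\le h+\log(q/\rho_i)$. Hence $(a,b,x_1,\ldots,x_M)$ is a message, and we follow its edge. The block $B_s$ is the path set traced in round $s$. It contains every element selected in that round.

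\begin{lemma}\label{lem:walk}
The walking strategy selects value at least $J\ell\beta/8$ in expectation.
\end{lemma}

\begin{proof}
Call $P$ \emph{typical} if, in every column and for every $\rho\in[\ell^2,q]$, both $P$ and its complement contain at least $\rho/4$ of the top $\rho$ elements. By Hoeffding's inequality this fails with probability at most $2|X|e^{-\ell^2/8}\le\frac12$. Condition on a typical $P$.

For $\rho\ge\ell^4$ we have $\hat w_i(\rho)\ge w_i(\rho)$, so the chosen plan satisfies $\sum_{i\in I}\hat w_i(\rho_i)\ge\beta$. Moreover, the element that defines $\hat w_i(\rho)$ has rank at least $\rho/4\ge\ell^2$ in its column. So at least $\rho/16$ elements of column $i$ outside $P$ have value at least $\hat w_i(\rho)$.

Fix a step and a column $i\in I$. Let $G$ be the set of elements of column $i$ that have value at least $\hat w_i(\rho_i)$ and arrive during this step. Its size is binomial with mean at least $\rho_i/(16J\ell)\ge8$. By Fact 2, we have $|G|\ge\rho_i/(32J\ell)$ with probability at least $\frac12$.

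Suppose that this happens, and condition on all arrival times and on the pairs $(a,b)$ of earlier steps. These determine $G$ and the current node $v$. Over the choice of the new pair, the elements $(i,c_i(v)+ax+b)$ for $x\le m_i$ are uniform in the column and pairwise independent. The expected number of $x$ for which this element lies in $G$ is
$$\frac{m_i|G|}{q}\ge\frac{\ell^4}{2\rho_i}\cdot\frac{\rho_i}{32J\ell}\ge8.$$
By Fact 2 again, we select an element of column $i$ with probability at least $\frac12$.

Each of the $J\ell$ steps therefore gains at least $\beta/4$ in expectation when $P$ is typical, and the lemma follows.
\end{proof}

These two strategies do not suffice, since the adversary can put all the value on a few path sets, which a random walk will miss. The next lemma shows that this is essentially the only other way to make $V$ large.

\begin{lemma}\label{lem:decompose}
There is a family $\cL$ of at most $2^{5\ell J}$ subsets of $X$, depending only on $w$, such that every union $S$ of $J$ blocks contains a set $S'\in\cL$ with
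$$w(S)\le w(S')+41\kappa+43J\ell\beta.$$
\end{lemma}

\begin{proof}
Order $X$ by decreasing value, and perform marking steps until none is possible. The \emph{core} of a marked node is the set of entries on the path from the root to that node. (The core of the root is empty.) Let $\cL$ consist of all unions of $J$ cores, with repetition allowed. Lemma~\ref{lem:mark} gives the bound on $|\cL|$.

Consider a path from the root to a leaf, and let $v$ be its last marked node. The path set consists of the core of $v$, the $M$ entries of the edge leaving $v$, and the entries of the remaining edges. The remaining edges, if there are any, form an available segment. This segment is not heavy, so its entries have total rarity at most $20\ell N$. We split them into two groups.

An entry of rank less than $\ell^4$ in its column has rarity more than $\ell-h\ge\ell/2$. There are at most $40N$ such entries.

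To each other entry, assign the cost $h+\text{rarity}$. The total cost is at most $\ell Mh+20\ell N=21\ell N$, and each cost is at most $h+\ell\le N/2$. The entries of one edge lie in distinct columns. We can therefore pack them greedily into plans, so that for each edge every plan but the last has cost more than $N/2$. This uses at most $42\ell+\ell$ plans in all, so these entries have total value at most $43\ell\beta$.

Thus every path set is the union of a core, a set of at most $M+40N\le41N$ elements, and a set of value at most $43\ell\beta$. The same is true of a list, with the empty core. Take the union over the $J$ blocks, and note that any $41JN$ elements have total value at most $41\kappa$.
\end{proof}

\paragraph{The fitting strategy.} At time $\frac12$, choose blocks $B_1,\ldots,B_J$ whose union $\hat S$ maximizes $w(\hat S\cap P)$. Select every element of $\hat S$ that arrives later, for the first round whose block contains it. All deadlines are $\frac12$. This strategy does not need to know $\cL$.

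\begin{lemma}\label{lem:fit}
The fitting strategy selects value at least $\frac18\big(V-92\kappa-86J\ell\beta\big)$ in expectation.
\end{lemma}

\begin{proof}
We may assume that $\kappa>0$. We first bound the expectation of
$$\xi=\max_{S\in\cL}\Big(\tfrac14w(S)-w(S\setminus P)\Big).$$
Let $S^\circ$ be $S$ without the top $JN$ elements of the cell. Every element of $S^\circ$ has value at most $\omega=\kappa/(JN)$. The function $\frac12(e^{t/4}+e^{-3t/4})$ is convex and is at most $1$ at $t=0$ and $t=1$, hence on all of $[0,1]$. The elements lie in $P$ independently with probability $\frac12$, so
$$\E\exp\Big(\frac{\frac14w(S^\circ)-w(S^\circ\setminus P)}{\omega}\Big)\le1.$$
Summing over $S\in\cL$ and using Jensen's inequality gives $\E\,\xi\le\frac14\kappa+\omega\ln|\cL|\le\frac54\kappa$.

Comparing $\hat S$ with a fixed union of value $V$ shows that $\E\,w(\hat S)\ge\E\,w(\hat S\cap P)\ge V/2$. Let $S'\subseteq\hat S$ be given by Lemma~\ref{lem:decompose}. The value we select is
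$$w(\hat S\setminus P)\ge w(S'\setminus P)\ge\tfrac14w(S')-\xi\ge\tfrac14\big(w(\hat S)-41\kappa-43J\ell\beta\big)-\xi.$$
Taking expectations gives the claim.
\end{proof}

Write $V_{\rm fit}$, $V_{\rm list}$ and $V_{\rm walk}$ for the expected values selected by the three strategies. Lemmas~\ref{lem:list}, \ref{lem:walk} and~\ref{lem:fit} show that in every cell
$$V\le 8V_{\rm fit}+93V_{\rm list}+688V_{\rm walk}.$$
Our algorithm for $\Ftree$ picks one of the strategies, with probabilities $\frac{8}{789}$, $\frac{93}{789}$ and $\frac{688}{789}$, runs it in every cell, and applies Lemma~\ref{lem:transfer}. Its competitive ratio is at most $789/(1-1/\ell)\le800$.

\section{The adversarial order variant}\label{sec:adversarial}

We use the same instance for both constraints. Each element is \emph{active} independently with probability $p=2/\ell^4$. An active element of layer $j$ has value $1/n_j$, and an inactive element has value $0$. The layers arrive in the order $J,J-1,\ldots,1$. Within a layer the cells arrive one after another, and within a cell the columns arrive in the order $1,\ldots,M$.

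Fix an online algorithm, which may be randomized and may know all of this. Since the constraint is downward-closed, we may assume that it accepts only active elements. We first show that it cannot collect much of any path set.

\begin{lemma}\label{lem:cell}
Fix a cell. With probability at least $1-2^{5\ell-\ell^3}$, every path set of this cell contains at most $41N$ accepted elements.
\end{lemma}

\begin{proof}
Let $A_i$ be the set of accepted elements in the first $i$ columns of the cell, and let $A=A_M$. Since $A$ is covered by $J$ blocks, $|A|\le J\ell M\le2^{\ell/2}$.

We mark nodes of the tree as the columns go by. After column $i$, as long as some available segment with $g$ edges has more than $40gN/\ell$ entries in $A_i$, we choose one by a fixed rule and mark the upper endpoints of its edges. In an ordering of $X$ that begins with $A$, every element of $A$ has rarity at least $\ell/2$. All the segments we use are heavy for that ordering, so by Lemma~\ref{lem:mark} we mark at most $2^{5\ell}$ nodes. The marks placed after column $i$ depend only on what has happened up to that time.

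Suppose that a node is marked after column $t$, and consider the edge into it. Its entries in columns beyond $t$ are at most $M$ elements whose values have not been revealed. The expected number of active ones is at most $2$, so by Fact 1 more than $\ell^3$ of them are active with conditional probability at most $2^{-\ell^3}$. Apply this to each node in the order in which it is marked. With the probability claimed in the lemma, it happens for no marked node, and we assume this from now on.

Take any path $v_0,\ldots,v_\ell$ from the root to a leaf. Let $d_i$ be the depth of its last marked node after the marking that follows column $i$, and put $d_0=0$ and $d_{M+1}=\ell-1$. Consider an accepted entry in column $i$ on the edge $v_kv_{k+1}$. There are three cases.

\paragraph{Case 1: $k<d_{i-1}$.} Then $v_{k+1}$ was marked before column $i$ arrived. There are at most $\ell^3$ such entries on each edge, and so at most $\ell^4=M$ in all.

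\paragraph{Case 2: $k=d_{i-1}$.} There is at most one such entry in each column, and so at most $M$ in all.

\paragraph{Case 3: $k>d_{i-1}$.} For $t\in[M+1]$, let $Q_t$ consist of the $g_t=d_t-d_{t-1}$ edges $v_kv_{k+1}$ with $d_{t-1}<k\le d_t$. Our entry lies on some $Q_t$, and since $d_{i-1}<k\le d_t$ we have $i\le t$. So the entry either belongs to $A_{t-1}$ or is one of the at most $g_t$ entries of $Q_t$ in column $t$. The segment $Q_t$ was available when the marking after column $t-1$ stopped, so it has at most $40g_tN/\ell$ entries in $A_{t-1}$. (For $t=1$ this holds because $A_0$ is empty.) As $\sum_tg_t\le\ell$, there are at most $40N+\ell$ entries in this case.

\medskip
The total is at most $40N+2M+\ell\le41N$.
\end{proof}

Next we show that the layers must share the rounds.

\begin{lemma}\label{lem:layers}
For both $\Flist$ and $\Ftree$, the expected value of the algorithm is at most $164JN+1$.
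\end{lemma}

\begin{proof}
Once layer $j$ has arrived, let $U_j$ consist of the $n_j/\ell$ cells of this layer with the most accepted elements, with ties broken by a fixed rule. By Lemma~\ref{lem:disperse}, at most $n_j$ moves are special for $U_j$. These moves are determined before any heavier layer arrives. We claim that with probability at least $1-2^{-\ell^2}$ both of the following hold:
\begin{itemize}
\item[(a)] In every cell, every block contains at most $41N$ accepted elements.
\item[(b)] Every block assigned by a move that is special for some $U_j$ contains at most $N/J$ active elements.
\end{itemize}
Statement (a) is trivial for lists, and for path sets it follows from Lemma~\ref{lem:cell} and a union bound over the cells. In (b) there are at most $2^{26\ell}$ blocks, each of which is determined before its cell arrives. Each has at most $p\ell M=2\ell$ active elements in expectation, and $N/J\ge\ell^3$. So Fact 1 and a union bound prove the claim. Every feasible set has value at most $J^2\ell M$, so the outcomes in which (a) or (b) fails contribute at most $1$ to the expectation.

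Assume (a) and (b), and take a configuration witnessing that the accepted set is feasible. Let $t_j$ be the first round in which some layer heavier than $j$ makes a move that is not special for $U_j$. If there is no such round, let $t_j=J$. Put
$$r_J=1,\qquad r_{j-1}=\max(r_j,t_j)\quad\text{for } j=J,\ldots,1.$$

Fix a layer $j$. A move that is not special for $U_j$ maps some cell of $U_j$ to the seed $y$. Hence there is a cell $c\in U_j$ whose accepted elements are covered by its blocks from rounds $1,\ldots,t_j$. (If $t_j=J$, any cell of $U_j$ will do.)

If $s<r_j$, then $s<t_{j'}$ for some lighter layer $j'$, so the move $\mu_{j,s}$ is special for $U_{j'}$. By (b), the blocks of $c$ from all rounds $s<r_j$ contain at most $N$ accepted elements together. The number of rounds $s$ with $r_j\le s\le t_j$ is at most $r_{j-1}-r_j+1$, and by (a) each of them covers at most $41N$ accepted elements of $c$. So $c$ has at most $41N(r_{j-1}-r_j+2)$ accepted elements.

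By the choice of $U_j$, the same bound holds for every cell of layer $j$ outside $U_j$. By (a), the cells in $U_j$ have at most $(n_j/\ell)\cdot J\cdot41N\le41Nn_j$ accepted elements together. The value collected in layer $j$ is therefore at most $41N(r_{j-1}-r_j+3)$. The sum over $j$ telescopes, and $r_0\le J$, so the total is at most $164JN$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:near}]
Given $n$, let $\ell$ be the power of two with $2^{13\ell}\le n<2^{26\ell}$, and pad the ground set to size $n$ with elements that belong to no feasible set. The assumption on $J$ in Theorem~\ref{thm:main} implies $J\le\ell/\log\ell$. For Theorem~\ref{thm:near} we take $J=\lfloor\ell/\log\ell\rfloor$. The secretary algorithms for $\Ftree$ and $\Flist$ were given in Section~\ref{sec:random}.

It remains to bound the offline optimum from below. For any values, it is at least the expected value of any algorithm from Section~\ref{sec:random}, run with artificial arrival times. By the Chernoff bound, with probability $1-o(1)$ every column of every cell has at least $q/\ell^4$ active elements. Assume that this is so.

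For $\Ftree$, consider the plan that uses $M/2$ columns, each with $\rho_i=q/\ell^4$. Each column costs $2h$, so this is a valid plan, and $\beta\ge M/(2n_j)$ in every cell of layer $j$. By Lemmas~\ref{lem:transfer} and~\ref{lem:walk}, the optimum is $\Omega(J^2\ell M)$. Together with Lemma~\ref{lem:layers}, this shows that every online algorithm loses a factor of
$$\Omega\Big(\frac{J^2\ell M}{JN}\Big)=\Omega\Big(\frac{J\ell}{h}\Big)=\Omega\Big(\frac{J\log n}{\log\log n}\Big).$$

For $\Flist$, we have $\kappa=JN/n_j$ in every cell of layer $j$. By Lemmas~\ref{lem:transfer} and~\ref{lem:list}, the optimum is at least $(1-o(1))J^2N$. By Lemma~\ref{lem:layers}, every online algorithm loses a factor of $\Omega(J)=\Omega(\log n/\log\log n)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
An algorithm that knows the distributions can generate its own samples, so Theorem~\ref{thm:main} applies to any number of samples. An order-oblivious secretary algorithm first observes a uniformly random subset of the elements, of a size that it chooses, and must then succeed for every order of the rest. Azar, Kleinberg and Weinberg \cite{AKW} proved that an $\alpha$-competitive algorithm of this kind yields an $\alpha$-competitive single sample algorithm in adversarial order for the same constraint. This gives the first statement.

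In contention resolution \cite{FSZ, AW}, we are given a point $x$ in the convex hull of the indicator vectors of feasible sets, and each element $e$ is \emph{present} independently with probability $x_e$. A scheme accepts a feasible set of present elements online. It is $c$-selectable if, for every $x$, it accepts each $e$ with probability at least $cx_e$.

For $\Flist$, the coordinates of $x$ in each cell add up to at most $JN$. In random order, divide $[0,1]$ into $J$ equal rounds. Discard each present element with probability $1/\ell$, and in each cell and round select the remaining ones, up to a maximum of $N$. Given that an element remains, the number of other remaining elements in its cell and round is a sum of independent indicators with mean at most $(1-1/\ell)N$. It is less than $N$ with probability $1-o(1)$. By Lemma~\ref{lem:transfer}, we obtain a $(1-o(1))$-selectable scheme.

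Finally, suppose that there is a $c$-selectable scheme for adversarial order. In the instance of this section, let $x_e\le p$ be the probability that $e$ belongs to a fixed optimal set of active elements. Declare each active element present with probability $x_e/p$, and run the scheme. This collects a $c$ fraction of the expected optimum, so $c=O(\log\log n/\log n)$ by Theorem~\ref{thm:near}.
\end{proof}

\end{document}
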